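\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ct}{^\complement}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Pcal}{\mathcal P}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Infinite trees of matroids beyond presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Bowler and Carmesin's construction of a matroid from a tree of matroids and a Borel set of ends to non-representable matroids and to wild ones. Over a field, we replace their hypothesis of stellarity by a weaker one, which holds precisely when the construction works for the tree and all its pieces. We also answer their open question, by showing that neatness is not enough.
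\end{abstract}

\section{Introduction}

The axioms of Bruhn et al.\ \cite{axioms} allow a matroid to have both infinite circuits and infinite cocircuits. A matroid is \emph{tame} if each circuit meets each cocircuit in a finite set, and \emph{wild} otherwise. One of the main sources of infinite matroids is a construction of Bowler and Carmesin \cite{BC:det}, which glues matroids together along an infinite tree $T$. It depends on a set $\Psi$ of ends of $T$: circuits may use the ends in $\Psi$, and cocircuits those in its complement $\Psi\ct$.

To glue along sets with more than one element, Bowler and Carmesin equip each node with a \emph{presentation}, that is, a suitable pair of orthogonal vector spaces. Their most general result, which was applied to topological cycles of graphs in \cite{Car}, is the following.

\begin{thm}[\cite{BC:trees}]\label{old}
If $\Tcal$ is a stellar tree of presentations over a field and $\Psi$ is a Borel set of its ends, then the $\Psi$-circuits of $\Tcal$ form the set of circuits of a matroid.
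\end{thm}

Here \emph{stellar} means that every way of attaching finite presentations to a node, in place of its neighbours, produces a presentation of a matroid. Some restriction on $\Psi$ is unavoidable \cite{BC:det}. This paper is about the other restrictions: the matroids have to be representable, tame and stellar.

\vspace{0.3cm}

First, we remove the field. For 2-sums no field is needed, and this case was studied in \cite{BC:det,BC:ubi,BCP}. For separations of higher order, we let a matroid $M$ itself say how the parts fit together. A \emph{tree-decomposition} of $M$ (compare \cite{ADP}) consists of a tree $T$ and a partition $(R_t\mid t\in V(T))$ of the ground set into possibly empty parts. It has \emph{finite adhesion} if each edge of $T$ induces a separation of finite order. We do not ask for a common bound on these orders.

For a set $X$ of elements, let $\partial X$ be the set of ends in the closure of the set of nodes whose parts meet $X$. We call $C$ a \emph{$\Psi$-scrawl} if there is a closed set $K$ of ends with $\partial C\se K\se\Psi$ such that $|C\cap D|\neq1$ for every cocircuit $D$ of $M$ with $\partial D\cap K=\emptyset$. The \emph{$\Psi$-circuits} of $M$ are the minimal nonempty $\Psi$-scrawls.

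\begin{thm}\label{main_matroid}
Let $M$ be a matroid with a tree-decomposition of finite adhesion over a tree $T$, and let $\Psi$ be a Borel set of ends of $T$. Suppose that $M$ is tame or that $T$ is locally finite. Then the $\Psi$-circuits of $M$ are the circuits of a matroid $M_\Psi$, whose dual is $(M^*)_{\Psi\ct}$. Every finite minor of $M_\Psi$ is a minor of $M$, and if $M$ is tame then so is $M_\Psi$.
\end{thm}

Second, we keep the field but remove tameness and stellarity. In a \emph{tree of subspaces} each node carries just one vector space, which is arbitrary. Its \emph{pieces} are the components that can be obtained by deleting finitely many edges, so the whole tree is a piece. A \emph{star minor} is a minor which, for some node $t$, retains only finitely many elements from each component of $T-t$. Precise definitions are in Sections \ref{rules} and \ref{subspaces}.

\begin{thm}\label{main_linear}
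Let $\Tcal$ be a tree of subspaces over any field, and let $\Psi$ be a Borel set of its ends. The following are equivalent.
\begin{enumerate}
\item For every piece of $\Tcal$, the space of $\Psi$-vectors represents a matroid.
\item For every piece of $\Tcal$, all star minors of the space of $\Psi$-vectors are matroids.
\end{enumerate}
\end{thm}

Stellarity concerns all stars that could be built around a node, whereas condition 2 concerns only those which occur in $\Tcal$, and it allows them to be wild. Thus Theorem \ref{main_linear} implies Theorem \ref{old}. If the tree is locally finite, condition 2 holds as soon as each node represents a matroid (Corollary \ref{locfin}).

Finally, stellar presentations satisfy a simple finiteness condition called \emph{neatness}. Bowler and Carmesin \cite[Section 6]{BC:trees} asked whether the converse holds. It does not, and Theorem \ref{old} is false for neat trees.

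\begin{thm}\label{main_cex}
Over every field there is a neat star of presentations, with finite leaves and a countable connected centre, whose $\emptyset$-circuits are not the circuits of a matroid.
\end{thm}

Theorems \ref{main_matroid} and \ref{main_linear} are instances of one gluing theorem, Theorem \ref{main}. We do not know whether Theorem \ref{main_matroid} holds for all wild matroids over all trees; see Open Question \ref{open}.

Section \ref{prelims} collects the background. In Section \ref{games} we use Borel determinacy to prove a fixed point theorem, which takes the place of the linear algebra in \cite{BC:trees}. The general construction is given in Section \ref{rules}, and the matroid axioms are verified in Sections \ref{CL} and \ref{IM}. The last three sections contain the proofs of the three theorems above.

\section{Preliminaries}\label{prelims}

We follow \cite{Diestel} for graphs and \cite{axioms} for matroids. Trees and ground sets may have any cardinality.

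Let $st$ be a directed edge of a tree $T$. We write $T_{s\to t}$ for the component of $T-s$ containing $t$. The \emph{successors} of $st$ are the edges $tu$ with $u\neq s$. The edges \emph{beyond} $st$ are $st$ and its iterated successors. Rays are directed towards their ends. The sets of ends of the trees $T_{s\to t}$ form a basis for the topology of the end space $\Omega(T)$. The ends of a subtree $S$ form a closed set $\Omega(S)$, and $S$ is a \emph{$\Psi$-subtree} if $\Omega(S)\se\Psi$.

\vspace{0.3cm}

We need to take minors of objects not yet known to be matroids. A \emph{span system} $N$ on $E$ specifies, for each $e\in E$, an up-closed family of subsets of $E-e$, which are said to \emph{span} $e$. These are essentially the spaces of Higgs \cite{Higgs}. A set $I$ is \emph{independent} if no $e\in I$ is spanned by $I-e$.

For $X\se Y\se E$, the \emph{minor} $N[X,Y]$ is the span system on $Y\sm X$ in which $A$ spans $e$ when $X\cup A$ spans $e$ in $N$. In the \emph{dual} $N^*$, the set $X$ spans $e$ when $E\sm(X+e)$ does not span $e$ in $N$. So $J$ is \emph{coindependent}, that is, independent in $N^*$, if and only if $E\sm J$ spans each element of $J$ in $N$. For matroids these are the usual notions. The closure axioms take the following form.

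\begin{thm}[\cite{axioms}]\label{closure}
A span system is that of a matroid if and only if it satisfies the following.
\begin{itemize}
\item[\rm(CL3)] If $X\se Y\se E-e$, $X$ spans each element of $Y\sm X$, and $Y$ spans $e$, then $X$ spans $e$.
\item[\rm(CL4)] If $X+g$ spans $e$ but $X$ does not, then $X+e$ spans $g$.
\item[\rm(IM)] Each independent subset of a set $Y$ extends to a maximal independent subset of $Y$.
\end{itemize}
\end{thm}

Distinct elements $e,g\notin A$ are \emph{parallel over $A$} if $A$ spans neither of them, but $A+g$ spans $e$ and $A+e$ spans $g$. We shall work with the following property.
\begin{itemize}
\item[(P)] If $X\se Y\se E-e$, and $Y$ spans $e$ but $X$ does not, then there are $g\in Y\sm X$ and $A$ with $X\se A\se Y-g$ such that $e$ and $g$ are parallel over $A$.
\end{itemize}

For $A,B\se Z\se E$ we write $A\preceq_Z B$ if, whenever $W+e$ is disjoint from $Z$ and $W\cup A$ spans $e$, also $W\cup B$ spans $e$. This is a preorder extending inclusion. We denote the associated equivalence relation by $\sim_Z$.

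\begin{lem}\label{P}
Every matroid satisfies {\rm(P)}. Every span system satisfying {\rm(P)} satisfies {\rm(CL3)}, {\rm(CL4)} and the following.
\begin{itemize}
\item[\rm(P1)] If $Y$ spans $e$, $G\se Y$, and no $g\in G$ is spanned by $Y+e-g$, then $Y\sm G$ spans $e$.
\item[\rm(P2)] Let $(Z_i)$ be a family of disjoint subsets of $E-e$. Let $X\se Y\se E-e$, with $Y\sm X\se\bigcup_i Z_i$ and $X\cap Z_i\sim_{Z_i}Y\cap Z_i$ for all $i$. If $Y$ spans $e$ then so does $X$.
\end{itemize}
\end{lem}
\begin{proof}
To prove (P) for a matroid $M$, take a circuit $C$ of $M[X,Y+e]$ through $e$, any $g\in C-e$, and $A=X\cup(C-e-g)$.

(CL3) and (CL4) are immediate from (P). If (P1) failed, (P) would give some $g\in G$ spanned by a subset of $Y+e-g$. If (P2) failed, take $g$ and $A$ from (P), with $g\in Z_i$ say. Both $A\cap Z_i$ and $(A+g)\cap Z_i$ lie between $X\cap Z_i$ and $Y\cap Z_i$, so they are equivalent. But $A+g$ spans $e$ and $A$ does not.
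\end{proof}

Let $M$ be a matroid on $E$, let $Z\se E$, and let $B_1\se B_2$ be bases of $M.Z$ and $M|Z$ respectively. The \emph{connectivity} $\kappa_M(Z)$ is $|B_2\sm B_1|\in\mathbb N\cup\{\infty\}$. Bruhn and Wollan \cite{BW} showed that it does not depend on the bases, that $\kappa_M(Z)=\kappa_M(E\sm Z)=\kappa_{M^*}(Z)$, and that $\kappa_{M'}(Z\cap E(M'))\leq\kappa_M(Z)$ for every minor $M'$. The separation $(Z,E\sm Z)$ has \emph{finite order} if $\kappa_M(Z)$ is finite.

\begin{lem}\label{conn}
Suppose that $\kappa_M(Z)$ is finite.
\begin{enumerate}
\item With $B_1,B_2$ as above, $B_1\sim_Z\emptyset$ and $B_2\sim_Z Z$.
\item The partial order $\Pcal(Z)/{\sim_Z}$ has no infinite chain.
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from (P1) and (CL3). For the second, put $Z'=E\sm Z$. For $A\se Z$ let $M_A=M[A,A\cup Z']$ and $r(A)=\kappa_{M|(A\cup Z')}(Z')\leq\kappa_M(Z)$. Thus $r(A)=|B_0\sm B|$ whenever $B\se B_0$ are bases of $M_A$ and $M|Z'$. It suffices to show that $r(A)<r(A')$ if $A\preceq_Z A'$ and $A\not\sim_Z A'$.

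In that case some $W$ spans some $e$ in $M_{A'}$ but not in $M_A$. Let $I$ be a base of $W$ in $M_A$. Then $I+e$ is independent in $M_A$, but by (CL3) it is dependent in $M_{A'}$. Extend it to a base $B$ of $M_A$, and further to a base $B_0$ of $M|Z'$. In $M_{A'}$ the set $B$ is spanning and dependent, so it properly includes a base. Hence $r(A)<r(A')$.
\end{proof}

\section{Fixed points from winning strategies}\label{games}

This section involves no matroids. By a \emph{set of states} we mean a partial order with a least element $0$, a greatest element $1$ and no infinite chain. Each nonempty down-directed subset of it has a least element, and each nonempty chain has a greatest element.

Fix a tree $T$ and a set $\Psi$ of ends. Suppose that each directed edge $a$ has a set of states $L_a$ and a monotone map $f_a\colon\prod_b L_b\to L_a$, where $b$ runs over the successors of $a$. Given a labelling $y$ of edges by states, we write $f_a(y)$ for the value of $f_a$ at the labels of the successors of $a$.

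\begin{dfn}
A \emph{lower certificate} at $a$ is a labelling $y$ of the edges beyond $a$ such that $y_b\leq f_b(y)$ for all $b$, and such that every ray on which no label is $0$ has its end in $\Psi$. An \emph{upper certificate} at $a$ is a labelling $z$ of these edges such that $z_b\geq f_b(z)$ for all $b$, and such that every ray on which no label is $1$ has its end in $\Psi\ct$.
\end{dfn}

We \emph{trim} a lower certificate by resetting to $0$ all labels beyond edges labelled $0$. The result is a lower certificate with the same label at $a$. Upper certificates are trimmed in the same way, with $1$ in place of $0$.

\begin{lem}\label{weak}
If $y$ is a lower and $z$ an upper certificate at $a$, then $y_a\leq z_a$.
\end{lem}
\begin{proof}
By monotonicity, any edge $b$ with $y_b\not\leq z_b$ has a successor with the same property. A ray of such edges would have its end in both $\Psi$ and $\Psi\ct$.
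\end{proof}

The game in the next proof is modelled on the circuit game of \cite{BC:det}, and the use of K\"onig's Lemma on \cite[Section 3]{BC:trees}. The additional ingredient is the way in which finitely many plays are selected at each edge.

\begin{thm}\label{fix}
If $\Psi$ is Borel, then at each directed edge $a$ there are a lower certificate $y$ and an upper certificate $z$ with $y_a=z_a$.
\end{thm}
\begin{proof}
Let $U$ be the set of labels $z_a$ of upper certificates at $a$. Then $1\in U$. We show first that $U$ is down-directed. Let $z,z'$ be trimmed upper certificates, and let $A,A'$ be the sets of edges at which they differ from $1$. Consider the monotone operator sending a labelling $w$ to the labelling which is $f_b(w)$ at each $b\in A\cup A'$ and $1$ elsewhere. Iterate it transfinitely from the zero labelling, taking pointwise maxima at limits. The iterates increase and stay below both $z$ and $z'$, and they reach a fixed point. This is an upper certificate, since a ray in $A\cup A'$ lies in $A$ or in $A'$.

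So $U$ has a least element $m$, and we need a lower certificate with $y_a=m$. We may assume that $m\neq0$. Sarah and Colin play the following game. A position is a pair $(b,c)$ with $0\neq c\in L_b$, and the first position is $(a,m)$. In position $(b,c)$, Sarah chooses states $c_{b'}$ for all successors $b'$ of $b$, such that $c\leq f_b((c_{b'})_{b'})$. Colin then chooses some $b'$ with $c_{b'}\neq0$, and the next position is $(b',c_{b'})$. A player with no legal move loses. An infinite play follows a ray, and Sarah wins it if the end of this ray is in $\Psi$.

That end depends continuously on the play. Martin's theorem says that games with Borel winning sets, on arbitrary sets of moves, are determined \cite{Martin}, \cite[Theorem 20.5]{Kechris}. So one of the players has a winning strategy.

Suppose that Sarah has one. Each edge $b$ is reached by at most one play according to it. Let $y_b$ be the state with which $b$ is reached, or $0$ if it is not reached. Then $y$ is a lower certificate with $y_a=m$.

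Now suppose for a contradiction that Colin has a winning strategy $\sigma$. Let $\Sigma_b$ be the set of finite plays $p$ according to $\sigma$ which end in a position $(b,c(p))$, with Sarah to move. Thus $\Sigma_a$ consists of the empty play $p_0$. For a finite set $\Phi\se\Sigma_b$ and a successor $b'$, let $\Phi^{b'}$ be the set of finite subsets of $\Sigma_{b'}$ all of whose members extend members of $\Phi$. It contains $\emptyset$ and is closed under finite unions.

We define states $v^\alpha_b(\Phi)\in L_b$ for all ordinals $\alpha$. Put $v_b^\alpha(\emptyset)=1$. For $\Phi\neq\emptyset$ put $v_b^0(\Phi)=0$, take the maximum of the earlier values at limits, and put
\[
v_b^{\alpha+1}(\Phi)=f_b\Big(\big(\min_{\Phi'\in\Phi^{b'}}v^\alpha_{b'}(\Phi')\big)_{b'}\Big).
\]
By induction these states are order-reversing in $\Phi$ and increasing in $\alpha$, so the minima and maxima exist. From some ordinal on they are all constant, say equal to $v_b(\Phi)$.

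We claim that $c(p)\not\leq v_b^\alpha(\{p\})$ for all $\alpha$, $b$ and $p\in\Sigma_b$. This is clear for $\alpha=0$, and it is preserved at limits. If it failed for $\alpha+1$, then after $p$ Sarah could play the family of minima displayed above, with $\Phi=\{p\}$. The answer of $\sigma$ would give some $p'\in\Sigma_{b'}$ with $c(p')\leq v^\alpha_{b'}(\{p'\})$, contrary to the induction hypothesis.

Put $\Phi_a=\{p_0\}$. Given $\Phi_b$ and a successor $b'$, choose $\Phi_{b'}\in(\Phi_b)^{b'}$ so as to minimise $v_{b'}$. Let $z_b=v_b(\Phi_b)$. Then $z_b=f_b(z)$ if $\Phi_b\neq\emptyset$, and $z_b=1$ otherwise. Along a ray on which no label is $1$, the sets $\Phi_b$ are finite and nonempty. By K\"onig's Infinity Lemma some infinite play according to $\sigma$ follows this ray, so its end is in $\Psi\ct$. Hence $z$ is an upper certificate. But $m\not\leq z_a$ by the claim, contradicting the choice of $m$.
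\end{proof}

By Lemma \ref{weak}, the common value $x_a$ in Theorem \ref{fix} is the greatest label at $a$ of a lower certificate, and the least label at $a$ of an upper certificate. We call it the \emph{$\Psi$-state} of $a$. It depends only on the maps $f_b$ with $b$ beyond $a$, and it is monotone in these maps and in the Borel set $\Psi$.

\begin{cor}\label{fixedpoint}
We have $x_a=f_a(x)$ for every directed edge $a$.
\end{cor}
\begin{proof}
At each successor $b$ take a lower certificate with label $x_b$, and label $a$ with $f_a(x)$. This is a lower certificate, so $f_a(x)\leq x_a$. Upper certificates give the reverse inequality.
\end{proof}

\section{Trees of rules}\label{rules}

We now describe the general gluing construction. The idea is that the state of an edge records what the part of a set lying beyond that edge contributes to spanning the other elements.

\begin{dfn}
A \emph{tree of rules} $\Rcal$ on a set $E$ consists of a tree $T$, a partition $(R_t\mid t\in V(T))$ of $E$ into possibly empty parts, a set of states $L_{tu}$ for each directed edge, and monotone maps
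\[
f_{st}\colon\Pcal(R_t)\times\prod_{u\neq s}L_{tu}\to L_{st},\qquad
f_e\colon\Pcal(R_t-e)\times\prod_{u}L_{tu}\to\{0,1\}
\]
for each directed edge $st$ and each $e\in R_t$. Here $u$ runs over neighbours of $t$.

For a subtree $S$ let $R(S)=\bigcup_{t\in V(S)}R_t$. The sets $Z_{tu}=R(T_{t\to u})$ are the \emph{branches at $t$}. We abbreviate $\sim_{Z_a}$ to $\sim_a$.
\end{dfn}

Let $\Psi$ be Borel. For $X\se E$, let $x_a(X)$ be the $\Psi$-state of $a$ for the maps $f_{st}(X\cap R_t,-)$. We refer to certificates for these maps as certificates \emph{for $X$}. The state $x_a(X)$ is monotone in $X$ and depends only on $X\cap Z_a$. By Corollary \ref{fixedpoint},
\begin{equation}\label{rec}
x_{st}(X)=f_{st}\big(X\cap R_t,(x_{tu}(X))_{u\neq s}\big).
\end{equation}
Let $N_\Psi(\Rcal)$ be the span system on $E$ in which $X$ spans $e\in R_t$ when
\[
f_e\big(X\cap R_t,(x_{tu}(X))_u\big)=1.
\]
Enlarging $\Psi$ can only enlarge this relation.

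The construction commutes with minors and duality. To obtain $N_\Psi(\Rcal)[X,Y]$, replace $R_t$ by $R_t\cap(Y\sm X)$ and add $X\cap R_t$ to the first argument of each map at $t$. To obtain the dual, reverse the order of each $L_a$, complement the first argument of each map, exchange the two values of each $f_e$, and replace $\Psi$ by $\Psi\ct$. This exchanges lower and upper certificates.

\begin{lem}\label{basic}
The following hold in $N_\Psi(\Rcal)$.
\begin{enumerate}
\item If $A,B\se Z_a$ and $x_a(A)=x_a(B)$, then $A\sim_a B$.
\item For all $X$ and $tu$ there is a $\Psi$-subtree $S$ of $T_{t\to u}$ containing $u$ with $x_{tu}(X\cap R(S))=x_{tu}(X)$.
\item If $X$ spans $e\in R_t$, there is a $\Psi$-subtree $S$ containing $t$ such that $X\cap R(S)$ spans $e$, even in $N_{\Omega(S)}(\Rcal)$.
\item If $X\se E-e$ does not span $e\in R_t$, there is a $\Psi\ct$-subtree $S'$ containing $t$ such that $X\cup(E\sm R(S'))$ does not span $e$.
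\end{enumerate}
\end{lem}
\begin{proof}
For the first part, apply (\ref{rec}) along the path from $a$ back to the node of the element to be spanned. For the second, take a trimmed lower certificate for $X$ with label $x_{tu}(X)$ at $tu$. Let $S$ consist of $u$ and the heads of the edges with nonzero labels. The same labelling is a lower certificate for $X\cap R(S)$, even with $\Omega(S)$ in place of $\Psi$. Doing this for all neighbours $u$ of $t$ and adding $t$ gives the third part. The fourth follows from the third by duality.
\end{proof}

\begin{dfn}
A minor $N[X,Y]$ is a \emph{star minor} at $t$ if $Y\sm X$ meets each branch at $t$ in a finite set. A pair $X\se Y$ of subsets of $Z_a$ is \emph{reducible} at $a$ if there are $X'$ and $Y'$ with $X\se X'\se Y'\se Y$ such that $Y'\sm X'$ is finite, $x_a(X')=x_a(X)$ and $x_a(Y')=x_a(Y)$. We call $(\Rcal,\Psi)$ \emph{locally matroidal} if the following hold.
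\begin{itemize}
\item[(S1)] Every star minor of $N_\Psi(\Rcal)$ is a matroid.
\item[(S2)] If $X\se Y\se Z_{st}$ and $Y\sm X$ meets each branch at $t$ in a finite set, then this pair is reducible at $st$.
\end{itemize}
\end{dfn}

\begin{thm}\label{main}
If $\Psi$ is Borel and $(\Rcal,\Psi)$ is locally matroidal, then $N_\Psi(\Rcal)$ is a matroid.
\end{thm}

In the next two sections we fix such a pair and write $N=N_\Psi(\Rcal)$. Both (S1) and (S2) are preserved by minors and duality, so whatever we prove about $N$ also applies to its minors and its dual.

\section{(CL3) and (CL4) for trees of rules}\label{CL}

We shall deduce (P) from (S1) by shrinking each branch to a finite set. The corresponding step in \cite[Section 8]{BC:trees} relies on tameness. We use certificates instead.

\begin{lem}\label{reduce}
Every pair $X\se Y$ of subsets of $Z_a$ is reducible at $a$.
\end{lem}
\begin{proof}
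Take a lower certificate $y$ for $Y$ with $y_a=x_a(Y)$, and an upper certificate $z$ for $X$ with $z_a=x_a(X)$. For every $b$ beyond $a$ they restrict to certificates at $b$, so $y_b\leq x_b(Y)$ and $x_b(X)\leq z_b$. Call $b$ \emph{good} if there are sets
\[
X\cap Z_b\se X_b\se Y_b\se Y\cap Z_b
\]
with $Y_b\sm X_b$ finite, $x_b(X_b)\leq z_b$ and $x_b(Y_b)\geq y_b$. It suffices to show that $a$ is good.

If $y_b=0$ we can take $X_b=Y_b=X\cap Z_b$, and if $z_b=1$ we can take $X_b=Y_b=Y\cap Z_b$. Next suppose that all successors of $b=st$ are good. Put
\[
X''=(X\cap R_t)\cup\bigcup_{u\neq s}X_{tu},\qquad Y''=(Y\cap R_t)\cup\bigcup_{u\neq s}Y_{tu}.
\]
By (\ref{rec}), $x_b(X'')\leq z_b$ and $x_b(Y'')\geq y_b$. Applying (S2) to this pair shows that $b$ is good.

So if $a$ were not good, there would be a ray on which $y$ is never $0$ and $z$ is never $1$. Its end would be in both $\Psi$ and $\Psi\ct$.
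\end{proof}

Applying this in each branch at $t$ and using (S1), we get the following.

\begin{cor}\label{star}
Let $X\se Y\se E$ and let $t$ be a node. There are $X'$ and $Y'$ with $X\se X'\se Y'\se Y$ such that $N[X',Y']$ is a matroid, $X'$ has the same intersection with $R_t$ and the same states $x_{tu}$ as $X$, and the same holds for $Y'$ and $Y$.\qed
\end{cor}

\begin{lem}\label{NP}
$N$ satisfies {\rm(P)}, and hence {\rm(CL3)}, {\rm(CL4)}, {\rm(P1)} and {\rm(P2)}.
\end{lem}
\begin{proof}
Let $X$, $Y$ and $e\in R_t$ be as in (P), and apply Corollary \ref{star} to $X\se Y+e$. Then $Y'-e$ spans $e$ and $X'$ does not. Now use (P) in the matroid $N[X',Y']$.
\end{proof}

\section{(IM) for trees of rules}\label{IM}

As in \cite[Section 8]{BC:trees}, we build a base one node at a time, at each step making enough commitments in the branches to separate them from one another. The commitments have to be independent sets. Since we have no circuits at our disposal yet, we obtain these sets by a separate recursion, whose step is the next lemma.

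\begin{lem}\label{thin}
Every $P\se Z_{st}$ has a subset $P'$ such that:
\begin{itemize}
\item[\rm(a)] $P'\sim_{st}P$;
\item[\rm(b)] no $e\in P'\cap R_t$ is spanned by $P'-e$;
\item[\rm(c)] if $tu$ is a successor of $st$ and $e\in P'\cap Z_{tu}$ is spanned by $A\se P'-e$, then $e$ is spanned by $A\cap Z_{tu}$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Corollary \ref{star} to $\emptyset\se P$ at $t$, let $B$ be a base of $N[X',Y']$, and put $P'=X'\cup B$. We have $P'\sim_{st}Y'$ by (CL3), and $Y'\sim_{st}P$ by (\ref{rec}) and Lemma \ref{basic}. This is (a). No $g\in B$ is spanned by $P'-g$, which gives (b) because $X'\cap R_t=\emptyset$.

For (c), by (P1) we may remove the elements of $B\sm Z_{tu}$ from $A$. What remains of $A$ outside $Z_{tu}$ lies in $X'$. Since $X'\cap Z_{tv}\sim_{tv}\emptyset$ for all $v$, it can be removed by (P2).
\end{proof}

\begin{lem}\label{indep}
Let $I_0\se P\se Z_a$. Then there is a set $I\se P\sm I_0$, independent in $N[I_0,E]$, with $I_0\cup I\sim_a P$.
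\end{lem}
\begin{proof}
Passing to $N[I_0,E]$, we may assume that $I_0=\emptyset$. By Lemma \ref{basic} we may also assume that $P\se R(S)$ for a $\Psi$-subtree $S$ containing the head of $a$.

Put $P_a=P$. Given $P_b$, obtain $P_b'$ from Lemma \ref{thin} and put $P_{b'}=P'_b\cap Z_{b'}$ for each successor $b'$. Let $I$ be the union of the sets $P'_{st}\cap R_t$ over all $st$ beyond $a$. Then $I\cap Z_b\se P'_b$ for all $b$. If some $e\in P'_{st}\cap R_t$ were spanned by $I-e$, then by repeated use of (c) it would be spanned by $(I\cap Z_{st})-e$, contrary to (b). So $I$ is independent.

Suppose that $I\not\sim_a P$. Then there is a set $W+e$ disjoint from $Z_a$ such that $W\cup P$ spans $e$ but $W\cup I$ does not. By Lemma \ref{basic} there is a $\Psi\ct$-subtree $S'$ containing the node of $e$ such that $W\cup I^+$ does not span $e$, where $I^+=I\cup(P\sm R(S'))$.

Call an edge $b=st$ beyond $a$ \emph{good} if $I^+\cap P_b\sim_b P_b$. Thus $a$ is not good. If $t\notin S$ then $P_b=\emptyset$, and if $t\notin S'$ then $P_b\se I^+$; in both cases $b$ is good. If all successors of $b$ are good, then $I^+\cap P'_b\sim_b P'_b$ by (P2), since $P'_b\cap R_t\se I$. So $b$ is good by (a). It follows that $S\cap S'$ includes a ray, which is impossible.
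\end{proof}

\begin{lem}\label{step}
Let $t$ be a node, and let $I$ and $J$ be disjoint sets which are independent and coindependent respectively. Then they extend to disjoint sets $I'$ and $J'$, again independent and coindependent, such that $R_t\se I'\cup J'$ and
\[
I'\cap Z_{tu}\sim_{tu}Z_{tu}\sm J'\quad\text{for every neighbour $u$ of $t$.}
\]
\end{lem}
\begin{proof}
Apply Corollary \ref{star} to $I\se E\sm J$, let $B$ be a base of $N[X',Y']$, and put $P=X'\cup B$. For each $u$, let $I_u$ be the set given by Lemma \ref{indep} for $I\cap Z_{tu}\se P\cap Z_{tu}$. Put
\[
I'=I\cup(B\cap R_t)\cup\bigcup_u I_u.
\]
Then $I'\se P$, $I'\cap R_t=P\cap R_t$, and $I'\cap Z_{tu}\sim_{tu}P\cap Z_{tu}$ for all $u$.

We claim that no $g\in I'\sm I$ is spanned by $I'-g$. For $g\in B$ this is clear. Suppose that it fails for some $g\in I_u\cap X'$. By (P1), $g$ is spanned by $(I'\cap X')-g$. By the choice of $I_u$, it is not spanned by $(I'\cap X'\cap Z_{tu})-g$. So by (P) it is parallel to some $h\notin Z_{tu}$ over a set $A$ with $I\cap Z_{tu}\se A\se X'$. In particular, $A+g$ spans $h$ and $A$ does not. But the intersections of $A$ and $A+g$ with $Z_{tu}$ both lie between the equivalent sets $I\cap Z_{tu}$ and $X'\cap Z_{tu}$. This contradiction proves the claim.

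By the claim and (P1), any $e\in I$ spanned by $I'-e$ would be spanned by $I-e$. So $I'$ is independent.

Now argue in the same way in $N^*$, with the matroid $N[X',Y']^*$ and the base complementary to $B$. We obtain a coindependent set $J'$ with $J\se J'\se E\sm P$, $J'\cap R_t=R_t\sm P$, and $Z_{tu}\sm J'\sim_{tu}P\cap Z_{tu}$ in $N$ for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{closure} and Lemma \ref{NP}, only (IM) remains. Passing to a minor $N[\emptyset,Y]$, it suffices to extend an independent set $I$ to a maximal independent subset of $E$.

Choose a root $t_0$. Let $Z_{t_0}=E$, and let $Z_u=Z_{tu}$ when $u$ is a child of $t$. We recursively define for each node $t$ a minor $N_t$ on $Z_t$ and sets $I_t,J_t\se Z_t$. Let $N_{t_0}=N$, and obtain $I_{t_0},J_{t_0}$ by applying Lemma \ref{step} at $t_0$ to $I$ and $\emptyset$. Suppose that $I_t,J_t$ satisfy the conclusion of that lemma in $N_t$ at $t$, and let $u$ be a child of $t$. By (P2), the minor
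\begin{equation}\label{Nu}
N_u=N_t[W\sm Z_u,\,W\cup Z_u]
\end{equation}
is the same for all $W$ with $I_t\se W\se Z_t\sm J_t$. The two extreme choices of $W$ show that $I_t\cap Z_u$ is independent and $J_t\cap Z_u$ is coindependent in $N_u$. We obtain $I_u,J_u$ by applying Lemma \ref{step} to these sets in $N_u$ at $u$.

Let $B=\bigcup_t(I_t\cap R_t)$. Commitments are passed on to the children, so $I_t\se B\cap Z_t\se Z_t\sm J_t$ for every $t$. In particular $I\se B$. By (\ref{Nu}) and induction, $N_t=N[B\sm Z_t,B\cup Z_t]$.

Let $e\in R_t$. By (P2), either all or none of the sets
\[
I_t-e,\qquad (B\cap Z_t)-e,\qquad (Z_t\sm J_t)-e
\]
span $e$ in $N_t$. If $e\in I_t$ then the first does not, and if $e\in J_t$ then the last does. So $B-e$ spans $e$ in $N$ precisely when $e\notin B$. Thus $B$ is a maximal independent set.
\end{proof}

\section{Tree-decompositions of matroids}\label{decomp}

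In this section we prove Theorem \ref{main_matroid} under a weaker hypothesis. Call a tree-decomposition of $M$ \emph{locally tame} if, for every node $t$, circuit $C$ and cocircuit $D$, the set $C\cap D$ meets only finitely many branches at $t$. This property is self-dual, and it holds if $M$ is tame or $T$ is locally finite. We fix a locally tame tree-decomposition of finite adhesion and a Borel set $\Psi$.

\begin{lem}\label{replace}
Let $\mathcal Z$ be a set of branches at $t$, none containing $e$. Let $X,X'\se E-e$ satisfy $X\sm X'\se\bigcup\mathcal Z$ and $X\cap Z\preceq_Z X'\cap Z$ for all $Z\in\mathcal Z$. If $X$ spans $e$ in $M$, then so does $X'$.
\end{lem}
\begin{proof}
Otherwise there are a circuit $C$ with $e\in C\se X+e$ and a cocircuit $D$ through $e$ disjoint from $X'$. The set $(C\cap D)-e$ is covered by finitely many $Z\in\mathcal Z$. Starting from $C-e$, replace $C\cap Z$ by $X'\cap Z$ for these $Z$, one at a time. The resulting set spans $e$ but is disjoint from $D$, a contradiction.
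\end{proof}

Let $L_a=\Pcal(Z_a)/{\sim_a}$, where the equivalence is taken in $M$. This is a set of states by Lemma \ref{conn}. Write $[X]_a$ for the class of $X\cap Z_a$. Define
\[
f_{st}\big(X\cap R_t,([X]_{tu})_{u\neq s}\big)=[X]_{st},
\]
and for $X\se E-e$ let $f_e(X\cap R_t,([X]_{tu})_u)=1$ when $X$ spans $e$ in $M$. By Lemma \ref{replace} these maps are well defined and monotone. They form a tree of rules $\Rcal$, and we put $M_\Psi=N_\Psi(\Rcal)$.

\begin{lem}\label{rayless}
Let $S$ be a rayless subtree, $G\se R(S)$ and $X\se E\sm G$. Then there is $\hat X\se E\sm G$ such that $x_{st}(X\cup A)=[\hat X\cup A]_{st}$ for all $A\se G$ and all edges $st$ with $s\in S$. In particular, $M_\Psi[X,X\cup G]=M[\hat X,\hat X\cup G]$.
\end{lem}
\begin{proof}
Obtain $\hat X$ from $X$ by replacing $X\cap Z_{st}$ with a representative of $x_{st}(X)$, for each edge $st$ leaving $S$. The equation then holds on these edges. By (\ref{rec}), if it fails on an edge of $S$ then it fails on a successor. So a failure would give a ray in $S$.
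\end{proof}

\begin{lem}\label{ismatroid}
$M_\Psi$ is a matroid.
\end{lem}
\begin{proof}
We apply Theorem \ref{main}. The ground set of a star minor lies in $R(S)$ for some rayless $S$, so Lemma \ref{rayless} gives (S1).

Let $X\se Y\se Z_{st}$ be as in (S2). Apply Lemma \ref{rayless} to $G=Y\sm X$, with $s\in S$, and let $W=\hat X\cap Z_{st}$. The set $G$ has finite connectivity in $M[W,W\cup G\cup(E\sm Z_{st})]$. So Lemma \ref{conn} gives $B_1\se B_2\se G$ with $B_2\sm B_1$ finite, $[W\cup B_1]_{st}=[W]_{st}$ and $[W\cup B_2]_{st}=[W\cup G]_{st}$. Then $X\cup B_1$ and $X\cup B_2$ witness (S2).
\end{proof}

\begin{lem}\label{circuits}
The circuits of $M_\Psi$ are the $\Psi$-circuits of $M$. Each of them is included in $R(S)$ for some $\Psi$-subtree $S$.
\end{lem}
\begin{proof}
First we show that every circuit $C$ of $M_\Psi$ is a $\Psi$-scrawl. Let $e\in C$. By Lemma \ref{basic} there is a $\Psi$-subtree $S$ containing the node of $e$ such that $(C-e)\cap R(S)$ spans $e$ in $M_K$, where $K=\Omega(S)$. Sets independent in $M_\Psi$ are independent in the matroid $M_K$. So $C\se R(S)$ and $C$ is a circuit of $M_K$. In particular $\partial C\se K$.

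Suppose that $C\cap D=\{g\}$ for a cocircuit $D$ of $M$ with $\partial D\cap K=\emptyset$. The label $[E\sm D]_b$ differs from $1$ only if $Z_b$ meets $D$. So these labels form upper certificates for $E\sm D$ with respect to $K$. Since $E\sm D$ does not span $g$ in $M$, it does not span $g$ in $M_K$. But it includes $C-g$, a contradiction.

It remains to show that every nonempty $\Psi$-scrawl $C$, with witness $K$, is dependent in $M_\Psi$. Let $e\in C\cap R_t$, and suppose that $X=C-e$ does not span $e$ in $M_\Psi$. Label the edges directed away from $t$ by upper certificates $z$ for $X$ with $z_{tu}=x_{tu}(X)$ for all $u$. Let $S$ be the union of the paths from $t$ to the nodes whose parts meet $C$ and of the rays from $t$ to the ends in $K$. As $K$ is closed and includes $\partial C$, we have $\Omega(S)=K$. So the nodes of $S$ which can be reached from $t$ without passing a label $1$ form a rayless tree $S_0$.

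Obtain $\hat X$ from $X$ by adding the branches $Z_{uv}$ with $u\in S_0$ and $v\in S\sm S_0$. On each edge $b$ leaving $S_0$ we have $[\hat X]_b\leq z_b$, because $z_b=1$ or $\hat X\cap Z_b=\emptyset$. If this inequality failed on an edge of $S_0$, it would fail on a successor. As $S_0$ is rayless, it therefore holds on all edges $tu$. Hence $\hat X$ does not span $e$ in $M$, and some cocircuit $D$ of $M$ through $e$ avoids $\hat X$. Then $C\cap D=\{e\}$. Also $\partial D\cap K=\emptyset$, since each ray from $t$ in $S$ leaves $S_0$. This contradicts the choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_matroid}]
Lemmas \ref{ismatroid} and \ref{circuits} give the matroid, and Lemma \ref{rayless} gives the statement about finite minors. We have $A\preceq_Z B$ in $M^*$ if and only if $Z\sm B\preceq_Z Z\sm A$ in $M$. So the tree of rules of $M^*$ is dual to that of $M$, and $(M_\Psi)^*=(M^*)_{\Psi\ct}$.

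Finally let $M$ be tame, and let $H=C\cap D\neq\emptyset$ for a circuit $C$ and a cocircuit $D$ of $M_\Psi$. Then $H$ is both a circuit and a cocircuit of $M_\Psi[X,Y]$, where $X=C\sm D$ and $Y=E\sm(D\sm C)$. By Lemma \ref{circuits} and its dual, $H\se R(S)$ for some rayless subtree $S$. Apply Lemma \ref{reduce} to $X\cap Z_a\se Y\cap Z_a$ for each edge $a$ leaving $S$. By (P2), $H$ is still a circuit and a cocircuit of the resulting minor. By Lemma \ref{rayless} this is a minor of $M$. So $H$ is the intersection of a circuit and a cocircuit of $M$, and is finite.
\end{proof}

Local tameness was used only in Lemma \ref{replace}.

\begin{oque}\label{open}
Do the $\Psi$-circuits form the circuits of a matroid for every tree-decomposition of finite adhesion of every matroid and every Borel set $\Psi$?
\end{oque}

\section{Trees of subspaces}\label{subspaces}

Fix a field $k$. We regard a subspace $V$ of $k^E$ as a span system, in which $X$ spans $e$ when $e\in\supp(v)\se X+e$ for some $v\in V$. If this system is a matroid, we say that $V$ \emph{represents} it. Its circuits are then the minimal nonempty supports of vectors in $V$. The following definition is that of \cite{BC:trees}, with the covectors left out.

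\begin{dfn}
A \emph{tree of subspaces} $\Tcal$ consists of a tree $T$ and a subspace $V(t)$ of $k^{E(t)}$ for each node $t$. For distinct $t,u$, the set $E(tu)=E(t)\cap E(u)$ must be finite, and empty unless $tu$ is an edge. The ground set $E$ consists of the elements lying in just one $E(t)$.

A \emph{$\Psi$-pre-vector} is a family of vectors $v_t\in V(t)$, indexed by the nodes of a $\Psi$-subtree $S$, such that $v_t|_{E(tu)}=v_u|_{E(tu)}\neq0$ on the edges of $S$ and $v_t|_{E(tu)}=0$ on the edges leaving $S$. Extended by zero, it has an underlying vector in $k^E$. These vectors generate the space $V_\Psi(\Tcal)$ of \emph{$\Psi$-vectors}, whose minimal nonempty supports are the \emph{$\Psi$-circuits}.

A \emph{piece} of $\Tcal$ is its restriction to a component of a forest obtained from $T$ by deleting finitely many edges. For example, the restriction $\Tcal_{s\to t}$ to $T_{s\to t}$ is a piece. Its ground set includes $E(st)$.
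\end{dfn}

For a subspace $V$ and disjoint sets $F$ and $A$, let $V_F(A)$ be the space of restrictions to $F$ of the vectors in $V$ with support in $A\cup F$.

\begin{lem}\label{linred}
Let $F$ be finite, let $X\se Y$ be disjoint from $F$, and suppose that $V[X,Y\cup F]$ is a matroid. Let $B_1\se B_2$ be bases of $V[X\cup F,Y\cup F]$ and $V[X,Y]$. Then $B_2\sm B_1$ is finite, $V_F(X\cup B_1)=V_F(X)$ and $V_F(X\cup B_2)=V_F(Y)$.
\end{lem}
\begin{proof}
The connectivity of $Y\sm X$ is at most $|F|$. The space $V_F(A)$ represents $V[A,A\cup F]$. So by Lemma \ref{conn} the two sides of each equation represent the same finite matroid, and have the same dimension. One side includes the other.
\end{proof}

We turn $\Tcal$ into a tree of rules $\Rcal$. Let $R_t=E(t)\cap E$, and let $L_{tu}$ be the lattice of subspaces of $k^{E(tu)}$. Let $f_{st}(A,(U_u))$ consist of the restrictions to $E(st)$ of those $v\in V(t)$ with $\supp(v)\cap R_t\se A$ and $v|_{E(tu)}\in U_u$ for all $u\neq s$. Let $f_e(A,(U_u))=1$ when some $v\in V(t)$ has $e\in\supp(v)\cap R_t\se A+e$ and $v|_{E(tu)}\in U_u$ for all $u$.

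\begin{lem}\label{identify}
Let $\Psi$ be Borel. Then $x_{st}(X)=V_\Psi(\Tcal_{s\to t})_{E(st)}(X)$ for all $X\se Z_{st}$, and $N_\Psi(\Rcal)$ is the span system of $V_\Psi(\Tcal)$.
\end{lem}
\begin{proof}
Call a family $(v_t\in V(t))$ on all nodes of a piece \emph{admissible} if its members agree on the overlaps $E(tu)$, and every ray along which these common restrictions are all nonzero has its end in $\Psi$. A finite linear combination of $\Psi$-pre-vectors is admissible, since such a ray has a tail in one of the finitely many subtrees involved. Conversely, deleting the edges with zero restriction splits an admissible family into $\Psi$-pre-vectors. By keeping finitely many of them, we can preserve its values at any finitely many nodes without enlarging its support. So in both assertions we may use admissible families in place of $\Psi$-vectors.

An admissible family on $\Tcal_{s\to t}$ with support in $X\cup E(st)$ gives a lower certificate for $X$: label each edge with the span of the restriction to its overlap. Conversely, let $y$ be a lower certificate for $X$ at $st$. Starting from any vector in $y_{st}$, we can choose recursively a family with support in $X\cup E(st)$ whose restriction to each overlap $E(b)$ lies in $y_b$. This family is admissible. This proves the first assertion. The second follows by joining admissible families on the branches at the node of the element to be spanned.
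\end{proof}

\begin{proof}[Proof of Theorem \ref{main_linear}]
Minors of matroids are matroids, so 1 implies 2. Assume 2. Pieces of pieces are pieces, so it suffices to consider $\Tcal$ itself. By Lemma \ref{identify}, (S1) holds. Let $X\se Y\se Z_{st}$ be as in (S2), and put $V=V_\Psi(\Tcal_{s\to t})$ and $F=E(st)$. Then $V[X,Y\cup F]$ is a star minor at $t$ of a piece, and so it is a matroid. Now Lemmas \ref{linred} and \ref{identify} give (S2), and Theorem \ref{main} applies.
\end{proof}

\begin{rem}\label{stars}
A star minor $V_\Psi(\Tcal)[X,Y]$ at $t$ is a minor of the space obtained from a star with centre $V(t)$ and finite leaves. The leaf for the neighbour $u$ has ground set $F_u=E(tu)\cup((Y\sm X)\cap Z_{tu})$ and carries the space $V_\Psi(\Tcal_{t\to u})_{F_u}(X\cap Z_{tu})$. Indeed, as in the proof of Lemma \ref{identify}, the vectors of this leaf are the restrictions to $F_u$ of the admissible families on $\Tcal_{t\to u}$ with support in $X\cup F_u$, and these families can be joined at $t$.
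\end{rem}

\begin{cor}\label{locfin}
If $T$ is locally finite and each $V(t)$ represents a matroid, tame or wild, then $V_\Psi(\Tcal)$ represents a matroid for every Borel set $\Psi$.
\end{cor}
\begin{proof}
By Theorem \ref{main_linear} and Remark \ref{stars} it suffices to treat a star with finitely many finite leaves, which we may merge into one. So let $N$ be obtained by gluing a space $V$, which represents a matroid on $E'\cup F$, along $F$ to a space on a finite set $F\cup G$. Finite minors of $N$ are represented by subspaces, so they are matroids. Lemma \ref{linred}, applied with $F$ or with $F+e$ according as $e\in G$ or $e\in E'$, reduces each instance of (P) to one in a finite minor. So $N$ satisfies (P).

For (IM), let $I\se W$ be independent. Take $B_1,B_2$ as in Lemma \ref{linred} for $X=I\cap E'$ and $Y=W\cap E'$. Then $I\cap G$ is independent in the finite matroid $N[X\cup B_1,X\cup B_2\cup(W\cap G)]$. Extend it to a base $B$, and put $I'=X\cup B_1\cup B$. By (CL3), $I'$ spans each element of $W\sm I'$. No $g\in B$ is spanned by $I'-g$. By (P1) and the choice of $B_1$ the same holds for $g\in B_1$, and then by (P1) again for $g\in X$. So $I'$ is a maximal independent subset of $W$ including $I$.
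\end{proof}

\section{Neat and stellar presentations}\label{neat}

We recall the definitions from \cite{BC:trees}. Two vectors are \emph{orthogonal} if their supports have finite intersection and their dot product is zero. A \emph{presentation} on $E$ is a pair $(V,W)$ of orthogonal subspaces of $k^E$ satisfying the following.
\begin{itemize}
\item[(O2)] Whenever $E$ is the disjoint union of $P$, $Q$ and $\{e\}$, some $v\in V$ has $e\in\supp(v)\se P+e$ or some $w\in W$ has $e\in\supp(w)\se Q+e$.
\end{itemize}
It \emph{presents} $M$ if the minimal nonempty supports in $V$ and in $W$ are the circuits and the cocircuits of $M$. In that case $V$ represents $M$, by orthogonality. Every presentation on a countable set presents a matroid \cite[Section 5]{BC:trees}.

Let $\Fcal$ be a set of disjoint finite subsets of $E$. The presentation is \emph{neat} with respect to $\Fcal$ if, for all $v\in V$ and $w\in W$, only finitely many members of $\Fcal$ meet both supports. It is \emph{stellar} with respect to $\Fcal$ if attaching arbitrary finite presentations along the members of $\Fcal$ always gives a presentation of a matroid. This property passes to subsets of $\Fcal$ \cite[Section 6]{BC:trees}. A tree of presentations is neat or stellar if each node is so with respect to its overlaps.

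For a stellar tree, the stars which Remark \ref{stars} associates to its pieces therefore represent matroids. (Leaves with empty overlap only add finite direct summands.) So Theorem \ref{old} follows from Theorem \ref{main_linear}.

\begin{proof}[Proof of Theorem \ref{main_cex}]
The centre has elements $a_{i,n}$ and $b_{i,n}$ for integers $0\leq i\leq n$. We call $\{a_{i,n},b_{i,n}\}$ a \emph{pair}, and the union of the pairs with first index $i$ the \emph{$i$-th column}. A \emph{transversal} of a column consists of one element from each of its pairs.

Let $V$ consist of the functions $v$ which vanish on all but finitely many columns, and for which there are scalars $\phi_i$ with
\[
v(a_{i,n})-v(b_{i,n})=\phi_i\ \text{ for all } n\geq i,\qquad \sum_i\phi_i=0.
\]
Let $W$ consist of the functions $w$ which have finite support in each column, satisfy $w(b_{i,n})=-w(a_{i,n})$, and for which $\sum_n w(a_{i,n})$ has the same value $c$ for all $i$. The supports of such $v$ and $w$ have finite intersection, and their dot product is $c\sum_i\phi_i=0$.

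Each pair, and each union of transversals of two different columns, is the support of a vector in $V$. Each union of two pairs from one column, and each union of one pair from every column, is the support of a vector in $W$. To check (O2), we may therefore assume that the partner of $e$ is in $Q$ and that no other pair in the column of $e$ is included in $Q$. This column then has a transversal in $P+e$ through $e$. If another column has a transversal in $P$, we get the required vector in $V$. If not, every other column has a pair in $Q$, and we get the required vector in $W$. So $(V,W)$ is a presentation. Any two elements lie in a pair or in a union of transversals of two columns, and these sets are circuits. So its matroid is connected.

Let $\Fcal$ consist of the sets $\{b_{i,n},a_{i+1,n}\}$ for $i<n$ and the singletons $\{b_{n,n}\}$. If $v\in V$ vanishes after column $m$, then the members of $\Fcal$ meeting its support lie in columns $0,\ldots,m+1$. Every $w\in W$ has finite support there. So the presentation is neat with respect to $\Fcal$.

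At each singleton we attach the zero space. At $\{b_{i,n},a_{i+1,n}\}$ we attach the space of constant functions on this set, together with one new element $g_n$ if $i=0$. With their orthogonal complements, these leaves are finite presentations. The ground set of the star consists of the $a_n:=a_{0,n}$ for $n\geq0$ and the $g_n$ for $n\geq1$.

A vector $v\in V$ is compatible with the leaves if and only if
\[
v(a_{i,n})=\phi_i+\dots+\phi_n\quad\text{and}\quad v(b_{i,n})=\phi_{i+1}+\dots+\phi_n
\]
for all $i\leq n$. These formulas define a vector in $V$ for every finitely supported sequence $\phi$ with sum zero. The partial sums $s_n=\phi_0+\dots+\phi_n$ of such sequences range over all finitely supported sequences. So the vectors of the star are precisely the functions
\[
a_n\mapsto s_n,\qquad g_n\mapsto s_n-s_0,
\]
with $s$ finitely supported.

Hence $\{a_0,g_1,g_2,\ldots\}$ and the sets $\{a_n,g_n\}$ for $n\geq1$ are $\emptyset$-circuits. In a matroid, the infinite circuit elimination axiom (C3) of \cite{axioms} would let us eliminate all the $g_n$, giving a circuit through $a_0$ inside $\{a_0,a_1,\ldots\}$. This would require $s_n=s_0\neq0$ for all $n$, which is impossible.
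\end{proof}

In particular, $(V,W)$ is neat but not stellar with respect to $\Fcal$. If we attach the zero space at every member of $\Fcal$ instead, then every piece represents a finite matroid or a minor of the centre. So the hypothesis of Theorem \ref{main_linear} is strictly weaker than that of Theorem \ref{old}, even for neat trees of presentations.

\end{document}
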